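\documentclass[12pt,reqno]{amsart}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{Trees are integral sum graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=16pt

\begin{abstract}
We show that the vertices of any finite tree can be identified with distinct
integers so that two vertices are adjacent exactly when their sum is again a
vertex. This proves a conjecture made by Chen in 1998. The same conclusion
holds for every finite forest.
\end{abstract}

\maketitle

\section{Introduction: Trees and sums}

A finite set $A$ of integers determines a graph on the vertex set $A$, in
which two distinct elements are adjacent whenever their sum lies in $A$. A
graph isomorphic to one obtained in this way is called an \emph{integral sum
graph}. For instance, the numbers $-1,-2,1,-3,4$, in this order, form a path.

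Integral sum graphs were introduced by Harary~\cite{H}, who conjectured that
the only trees among them are caterpillars. Chen~\cite{C96} disproved this,
and then conjectured in~\cite{C98} that the following question has a positive
answer:
\begin{center}\emph{
Is every tree an integral sum graph?}
\end{center}

The conjecture has been confirmed for several classes of trees. Chen himself
treated generalized stars, and trees whose vertices of degree at least three
are at distance at least four from each other. Caterpillars were settled by
Liaw, Kuo, and Chang~\cite{LKC} and by Wu, Mao, and Le~\cite{WML}, and
subdivided trees by Pyatkin~\cite{P}. Ellingham~\cite{E} proved that any tree
can be realized, even with positive integers, once an isolated vertex is
added to it. Further references can be found in the survey~\cite{G}. To our
knowledge, the general case has remained open.

We prove the conjecture in full.
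\begin{theorem}\label{t:main}
Every finite tree is an integral sum graph.
\end{theorem}
The proof is constructive and does not rely on the results just listed.

Choosing for each edge of a tree on $N$ vertices the vertex that is to be its
sum, we get $N-1$ homogeneous linear equations in $N$ unknowns. A nonzero
solution always exists, but in general it is unique up to scaling, and there
is no freedom left to avoid unwanted sums. We gain this freedom by making the
equations dependent. In the simplest instance, $a$ and $g$ are adjacent, and
we attach to $a$ a path with the vertices $x$, $g-x$, $a+x$. The three new
edges have the sums $a+x$, $g$, and $a+g$, all of which are vertices
\emph{whatever $x$ is}. We can thus take $x$ to be generic.

It is therefore convenient to work with real numbers. By a \emph{labelling}
of a graph we mean an identification of its vertices with distinct nonzero
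reals, called labels, such that two distinct vertices are adjacent if and
only if their sum is a label. Spans and linear independence are always
understood over $\Q$.

A label $g$ is \emph{firm} if none of $-g,-2g,-3g,\dotsc$ is a label. A
vertex $a$ is a \emph{port} if $-a$ is not a label, and $a$ has a firm
neighbour $g$ such that $a$ is not a positive integer multiple of $a+g$. The
last requirement holds automatically if $a$ and $g$ are independent.

We divide the rooted trees with at least two vertices into two classes,
recursively. Such a tree is \emph{light} if its root has a leaf child and no
light child; otherwise, it is \emph{heavy}. Here a child is called light or
heavy according to the subtree rooted at it, and a leaf is neither. Thus,
every non-leaf child of a light root is heavy, while a heavy root either has
a light child, or has only heavy children.

Our first lemma says that heavy trees can be grafted onto ports.
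\begin{lemma}\label{l:graft}
Let $a$ be a port of a labelled graph $G$, and let $R$ be a heavy rooted
tree. Then the labelling extends to the graph obtained by joining $a$ to the
root of $R$, with all new labels lying outside the span of the old ones.
\end{lemma}
The second lemma provides something to graft onto.
\begin{lemma}\label{l:seed}
Every tree $T$ which is not a star has a subtree $S$ with a labelling such
that each component of $T-S$, rooted at its vertex adjacent to $S$, is heavy
and is attached to a port of $S$.
\end{lemma}

Theorem~\ref{t:main} follows quickly. A star with $k$ edges is realized by
the set $\{0,1,3,\dotsc,2k-1\}$. For any other tree $T$, we label $S$ using
Lemma~\ref{l:seed}, and then add the components of $T-S$ one at a time using
Lemma~\ref{l:graft}. Ports remain ports in this process, since the new labels
lie outside the span of the old ones. Let $A$ be the resulting set of labels.
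There is a linear map from the span of $A$ to $\Q$ which vanishes at none of
the finitely many nonzero numbers of the form $x-x'$ or $x+x'-x''$ with
$x,x',x''\in A$. Applying this map and clearing the denominators, we realize
$T$ as an integral sum graph.

Lemmas~\ref{l:graft} and~\ref{l:seed} are proved in Sections~\ref{s:graft}
and~\ref{s:seed}, respectively. In Section~\ref{s:forests} we extend
Theorem~\ref{t:main} to forests.

\section{Proof of Lemma~\ref{l:graft}}\label{s:graft}

All our labellings are built around one configuration. Let $v$ and $h$ be
independent reals; we write $(x,x')$ for $xv+x'h$. Given integers $K\ge1$,
$n\ge0$, and $K\ge j_1\ge\dotsb\ge j_n\ge0$, let $J_i:=j_1+\dotsb+j_i$ (so
that $J_0=0$), and define
  $$ w_j:=(-j,1)\quad(0\le j\le K),\qquad
     p_i:=(1+J_i,-i)\quad(0\le i\le n). $$
We call the set of these numbers a \emph{bush} with the \emph{centre} $p_0=v$
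and the \emph{head} $w_0=h$.

\begin{lemma}\label{l:bush}
The pairs of distinct elements of a bush whose sum lies in the bush are
precisely $\{v,w_j\}$ with $1\le j\le K$, and $\{p_i,w_{j_i}\}$ with
$1\le i\le n$.
\end{lemma}

\begin{proof}
A sum $w_j+w_l$ has second coordinate $2$, and so is not in the bush. The sum
$v+w_j$ is in the bush if and only if $j\ge1$. For $i\ge1$, the sum $p_i+w_j$
can only be $p_{i-1}$, and this happens if and only if $j=j_i$. Finally,
$p_i+p_l$ can only be $p_{i+l}$. This would give $J_{i+l}=1+J_i+J_l$, whereas
$J_{i+l}\le J_i+J_l$ because the sequence $j_1,\dotsc,j_n$ is non-increasing.
\end{proof}

If all $j_i$ are positive, then these pairs form a tree on the elements other
than $h$, which we call the \emph{tree of the bush}. Its root $v$ has the
children $w_1,\dotsc,w_K$, and $p_i$ is a child of $w_{j_i}$ for $i\ge1$.
Every rooted tree of height $1$ or $2$ arises in this way, with any
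prescribed numbering of the children of the root: it suffices to list the
grandchildren so that the indices of their parents do not increase.

\begin{lemma}\label{l:adjoin}
Let $h$ be a label of a labelled graph $G$, and let $v$ lie outside the span
of the labels. Consider a bush with the centre $v$ and the head $h$, in which
all $j_i$ are positive. Suppose that $n=0$, or $j_1=K$, or $h$ is firm. Then
adding the bush to the set of labels gives a labelling of the disjoint union
of $G$ and the tree of the bush. In this labelling $v$ and $w_1$ are firm,
and $v$, $w_1$, and all those $w_j$ that have a child are ports.
\end{lemma}

\begin{proof}
Each label is uniquely a multiple of $v$ plus an element of the span of the
old labels; call the coefficient of $v$ its \emph{weight}. The old labels
have weight $0$. The new ones have the weights $-j$ $(1\le j\le K)$ and
$1+J_i$ $(0\le i\le n)$, which are nonzero and pairwise distinct.

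Consider an equation $x+x'=x''$ between labels, with $x\ne x'$, in which not
all terms are old. At least two terms are then new. If all three are new,
then $xx'$ is an edge of the tree of the bush by Lemma~\ref{l:bush}. If
exactly two are new, then they have opposite weights and are the summands;
that is, $\{x,x'\}=\{w_j,p_i\}$ with $j=1+J_i$, and $x''=(1-i)h$. For $i=0$
this is the edge $vw_1$. For $i\ge1$ we get $j_1<j\le K$; hence $h$ is firm,
and $(1-i)h$ is not a label. Conversely, the sum of each edge of the tree of
the bush is a label by Lemma~\ref{l:bush}. This proves the first assertion.

Let $l\ge1$. Neither $-lv=(-l,0)$ nor $-lw_1=(l,-l)$ is in the bush, the
latter because $J_l\ge l$ for $l\le n$. Thus, $v$ and $w_1$ are firm. If
$w_j$ has a child, then $j\le j_1$, so that $-w_j=(j,-1)$ differs from $p_1$
and is not a label. Since $v$ and $w_j$ are independent, the assertion about
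ports follows.
\end{proof}

The next lemma is the inductive step in the proof of Lemma~\ref{l:graft}.
Its alternative (b) will be needed only at the end of Section~\ref{s:seed}.

\begin{lemma}\label{l:step}
Let $a$ and $g$ be adjacent vertices of a labelled graph $G$ such that $-a$
is not a label, and let $R$ be a heavy rooted tree. Suppose that either
\begin{itemize}
\item[(a)] $g$ is firm and $a$ is not a positive integer multiple of $a+g$,
  or
\item[(b)] $a$ and $g$ are independent, and the number of light children of
  the root of $R$ is not equal to $1$.
\end{itemize}
Then $R$ has a subtree $P$ containing the root such that the labelling
extends to the graph obtained by joining $a$ to the root of $P$. Moreover,
all new labels lie outside the span of the old ones, and each component of
$R-P$ is heavy and is attached to a port.
\end{lemma}

\begin{proof}
We first select a vertex $v$ of $R$, distinguishing three types. Let $r_1$ be
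the root. If $r_1$ has a light child, we let $v:=r_1$ (type~I). Otherwise all
children of $r_1$ are heavy, and we choose one of them, say $r_2$. If $r_2$
has a light child, we let $v:=r_2$ (type~II). Otherwise all children of $r_2$
are heavy, and we let $v$ be one of them (type~III).

Let $P$ consist of the path from $r_1$ to $v$, the leaf children and the
light children of $v$, and the leaf children of these light children. All
components of $R-P$ are heavy. Each of them is attached to a vertex of the
path, or to a light child of $v$.

We single out a vertex $z$ of $P$. In type~I, we denote by $w_1$ a light
child of $v$, and by $z$ a leaf child of $w_1$. In types~II and~III we let
$z:=r_1$, and in type~III we also let $w_1:=r_2$. In each case $P-z$, rooted
at $v$, has height $1$ or $2$. We complete the numbering $w_1,\dotsc,w_K$ of
the neighbours of $v$ in $P-z$ so that the light children not yet numbered
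receive the largest indices. Then $P-z$ is the tree of a bush in which $n=0$
or $j_1=K$, unless $r_1$ has exactly one light child. In this exceptional
case the type is~I, and (a) holds.

Give $v$ a label outside the span of the old labels, and choose the head $h$
and the label of $z$ as follows:
$$ \begin{array}{c|c|c|l}
     \text{type} & h & z & \\ \hline
     \mathrm{I}   & g   & v+a & z-v=a,\quad z+w_1=a+g \\
     \mathrm{II}  & a+g & g-v & w_1-z=a,\quad z+v=g \\
     \mathrm{III} & a+g & v-a & v-z=a,\quad z+w_1=g
   \end{array} $$
By Lemma~\ref{l:adjoin}, the old labels together with the bush form a
labelling of the disjoint union of $G$ and $P-z$. The last column shows that
$z$ differs from $v$ and $w_1$, the only labels of weight $\pm1$. It remains
to examine the equations $x+x'=x''$, $x\ne x'$, that involve $z$. As $0$ is
not a label, $z$ occurs in such an equation just once, and in view of the
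weights the two other terms cannot both be old.

Suppose that exactly one of them is old. The other one is then $v$ or $w_1$.
Since $a$, $g$, and $a+g$ are labels while $-a$ is not, the last column of
the table gives precisely two edges: $av$ and $zw_1$ in type~I, $az$ and $zv$
in type~II, and $az$ and $zw_1$ in type~III. These are the two edges that we
need.

Suppose now that both other terms are new. Then $z=(\epsilon,\mu)$ with an
integer $\mu$, where $\epsilon=-1$ in type~II and $\epsilon=1$ otherwise. In
particular, $a$ and $g$ are dependent, so that (a) holds. In the three types
we have, respectively,
  $$ a=\mu g,\qquad a=(1-\mu)(a+g),\qquad a=-\mu(a+g). $$
It follows from (a) that $\mu\ge1$ if $\epsilon=1$, and $\mu\ge2$ if
$\epsilon=-1$. Consequently, $z$ is neither of the form $v+w_j=(1-j,1)$, nor
of the form $w_j+w_l$ with $1\le j<l$, and no other sum of two new elements
of the bush has a positive second coordinate. The sum $z+w_j$ has second
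coordinate at least $2$, and so is not in the bush. The sum $z+p_i$ has a
non-negative first coordinate, and so can only be $p_{i-\mu}$; this would
give
  $$ \epsilon=J_{i-\mu}-J_i\le-\mu, $$
which is false. Thus, there are no further equations, and we have the
required labelling.

Finally, the table shows that $z$ differs from $-v$ and $-w_1$. Since $z$ has
weight $\pm1$, the firm labels and the ports provided by
Lemma~\ref{l:adjoin} remain such. Also, $-z$ is not a label, and the
neighbour of $z$ among $v$ and $w_1$ is firm and independent of $z$. Hence,
$z$ is a port, too. This covers all vertices to which the components of $R-P$
are attached.
\end{proof}

Lemma~\ref{l:graft} now follows by induction on the order of $R$. We label
$P$ using Lemma~\ref{l:step}\,(a), and apply the induction hypothesis to the
components of $R-P$, one after another.

\section{Proof of Lemma~\ref{l:seed}}\label{s:seed}

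A \emph{rooted caterpillar} is a rooted tree in which every vertex has at
most one non-leaf child. We begin with a rule for growing caterpillars. The
rule itself is not new: it extends Harary's labelling of paths~\cite{H}, and
the idea of gluing at a label of the largest absolute value goes back to
Chen~\cite{C98}. We need to know, in addition, which ports it produces.

\begin{lemma}\label{l:grow}
Suppose that a label $s$ exceeds all other labels of a labelled graph in
absolute value, and that $t$ has the largest absolute value among the labels
of the opposite sign. Let $C$ be a rooted caterpillar. Then the labelling
extends to the graph obtained by identifying the root of $C$ with $s$. The
children of $s$ receive the labels $t-s,t-2s,\dotsc$, and the new labels have
pairwise distinct absolute values, all larger than $|s|$.

If $s$ and $t$ are independent, then in the extended labelling $s$ is firm,
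every firm label in $\Z s+\Z t$ remains firm, and every vertex of $C$ having
a child is a port.
\end{lemma}

\begin{proof}
Assume without loss of generality that $-s<t<0<s$. Let $t_j:=t-js$, and give
the children of $s$ the labels $t_1,\dotsc,t_k$, with the non-leaf child, if
any, coming last. A sum of two old labels is at least $2t>t_1$, and so is not
a new label. Let $1\le j\le k$. If $x$ is a positive label, then
$t_j<t_j+x\le t_{j-1}$; hence, $t_j+x$ is a label if and only if $x=s$. If
$x$ is a negative label, then $t_j+x$ can be a label only if $x$ is a
multiple of $s$, but no negative label is. Thus, we have obtained a
labelling. We can now repeat the step with $t_k$ and $s$ in place of $s$ and
$t$, until $C$ is exhausted.

Suppose that $s$ and $t$ are independent. Each new label forms, together with
its parent, a basis of the lattice $\Z s+\Z t$. Therefore, if a new label
equals $-lg$ with $g$ in this lattice and $l\ge1$, then $l=1$. Comparing the
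absolute values, we see that $g$ then cannot be a label. Also, no old label
is a negative integer multiple of $s$ or of a new label. Hence, $s$ and all
new labels are firm, and the remaining assertions follow.
\end{proof}

Notice that Lemma~\ref{l:grow} never creates a pair of opposite labels.

In Section~\ref{s:graft} the head of a bush was supplied from outside. We now
make it a vertex of the same tree.

\begin{lemma}\label{l:closed}
Consider a bush with $n\ge1$ and $j_n=0$. Let $M$ be the smallest index with
$j_M=0$, and let $b:=p_M$ and $c:=b+v$. Then the bush with $c$ added to it is
a labelling of a tree, whose edges are the pairs listed in
Lemma~\ref{l:bush}, together with $bv$ and $cw_1$. The labels $v$ and $h$ are
firm. If $M\ge2$, then $b,w_1,\dotsc,w_{j_1}$ are ports, with $v$ as the firm
neighbour.
\end{lemma}

We call this labelled tree a \emph{closed bush}. In it, $v$ is adjacent to
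$b,w_1,\dotsc,w_K$, and $b$ is adjacent to $h$. The leaves
$p_1,\dotsc,p_{M-1}$ are attached to $w_{j_1},\dotsc,w_{j_{M-1}}$, the leaf
$c$ to $w_1$, and the leaves $p_{M+1},\dotsc,p_n$ to $h$.

\begin{proof}
Write $J:=J_{M-1}=J_n$. Then $c=(2+J,-M)$, while all elements of the bush
have first coordinate at most $1+J$. Hence, neither $c+p_i$ is a label, nor
is $c$ a sum involving some $w_j$. The sum $c+w_j$ can only be $p_{M-1}$, and
this happens if and only if $j=1$. The equality $c=p_i+p_l$ means that
$i+l=M$ and $J_i+J_l=J$. It holds for $\{i,l\}=\{0,M\}$, giving the edge
$bv$. It fails for $i,l\ge1$, since then $j_M=0<j_i$ and
  $$ J-J_l=j_{l+1}+\dotsb+j_M<j_1+\dotsb+j_i=J_i. $$

No label other than $v$ has second coordinate $0$, and no label other than
$h$ has first coordinate $0$; thus, $v$ and $h$ are firm. Let $M\ge2$. Then
$-b$ has second coordinate $M$ and is not a label. The only label with second
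coordinate $-1$ is $p_1=(1+j_1,-1)$, so that $-w_j$ is not a label for
$j\le j_1$. The last assertion follows.
\end{proof}

We are free to choose the numbers $v$ and $h$. We write $h\gg v>0$ to
indicate that $v$ is positive and $h/v$ is a sufficiently large irrational
number. If $n\ge2$ and $h\gg v>0$, then Lemma~\ref{l:grow} applies to a
closed bush with the independent labels $s=p_n$ and $t=h$.

The \emph{spine} of an unrooted caterpillar is the path formed by its
non-leaf vertices.

\begin{lemma}\label{l:cat}
Every caterpillar with a spine $v_1,\dotsc,v_r$, where $r\ge2$, has a
labelling. Moreover, let $3\le i<r$, and suppose that $i\ge4$ or $r\le5$.
Then the labelling can be chosen so that $v_i$ is a port and, if $r=i+1$, so
is $v_r$.
\end{lemma}

\begin{proof}
Let $k$ be the number of leaves at $v_1$, and let $q:=\deg v_2-1$. If $r=2$,
we use the labels
\begin{equation}\label{e:double}
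  1;\qquad -q,-(q+1),\dotsc,-(2q+1);\qquad 1+j(q+1)\quad(1\le j<k),
\end{equation}
with $v_1=-(q+1)$ and $v_2=1$. Reducing modulo $q+1$, we see that a sum of
two positive labels is not a label. The only pair of negative labels whose
sum is a label is $\{-q,v_1\}$. The sum of $v_2$ and a negative label $x$ is
a label if and only if $x\ne-q$. Finally, for $j\ge1$ the sum of $1+j(q+1)$
and a negative label $x$ exceeds $-q$, and it is a label if and only if
$x=v_1$. Thus, \eqref{e:double} is the required labelling.

Now let $r\ge3$ and $m:=\deg v_3-1$. We start with a closed bush in which
$v=v_2$, and $w_2,\dotsc,w_K$ are the leaves at $v_2$.

If $m\ge2$ and $k\ge2$, we let $w_1=v_1$, $b=v_3$, and $M=n=k$, with $h$ a
leaf at $v_3$. We take $h\gg v>0$, and label the rest of the caterpillar by
Lemma~\ref{l:grow} with $s=b$. All of $v_3,\dotsc,v_r$ become ports.

If $m\ge2$ and $k=1$, we let $b=v_1$, $w_1=v_3$, and $M=n=m$, with $c=v_4$ in
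case $r\ge4$. This time we take $-h\gg v>0$. Then Lemma~\ref{l:grow} applies
with the independent labels $s=c=(M+1,-M)$ and $t=w_K$. The vertices
$v_4,\dotsc,v_r$ become ports, and so does $v_3$, with the firm neighbour
$c$.

If $m=1$, we let $w_1=v_1$, $b=v_3$, and $M=k$. Then $h$ is the neighbour of
$v_3$ other than $v_2$, and $p_{M+1},\dotsc,p_n$ are the remaining neighbours
of $h$. For $r=3$ we are done. For $r\ge4$ we have $h=v_4$ and $n>M$, and we
arrange that $p_n=v_5$ in case $r\ge5$. We take $h\gg v>0$ and apply
Lemma~\ref{l:grow} with $s=p_n$. The vertices $v_5,\dotsc,v_r$ become ports,
and so does $v_4$, with the firm neighbour $p_n$. If $k\ge2$, then $v_3$ is a
port as well, with the firm neighbour $h$.

The only case not yet covered is that where $k=m=1$, $i=3$, and
$r\in\{4,5\}$. Here we start instead with the labelling~\eqref{e:double},
letting $v_3=-(2q+1)$, and apply Lemma~\ref{l:grow} with $s=v_3$ and $t=1$.
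We get $v_4=2q+2$. The children of $v_4$ are congruent to $1$ modulo $2q+2$,
and those of $v_5$ (if $r=5$) are positive. Hence, $v_4$ is firm. As $-v_3$
is not a label and $v_3<0<v_3+v_4$, the vertex $v_3$ is a port. If $r=4$,
then the last child $g$ of $v_4$ has the largest absolute value of all
labels, and so is firm. As $-v_4$ is not a label and $v_4+g<0<v_4$, the
vertex $v_4$ is a port, too.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:seed}]
If $T$ is a caterpillar, we take $S=T$ and use Lemma~\ref{l:cat}. Otherwise,
the tree obtained from $T$ by deleting all leaves is not a path. Root this
tree anywhere, and among its vertices of degree at least three let $u$ be
farthest from the root. By \emph{branches} we mean the components of $T-u$
having at least two vertices, rooted at the neighbours of $u$. There are at
least three branches, and all of them, with at most one exception, are rooted
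caterpillars. Notice that a heavy branch has height at least $2$.

\smallskip
\emph{Case 1: there are at least two light branches, and the roots of the
light branches have at least three leaf children in total.}
Let $S$ consist of $u$, the leaves adjacent to $u$, the roots of the light
branches, and their leaf children. Among these roots, let $b$ have the fewest
leaf children; the other roots then have $M\ge2$ leaf children in total. Keep
one leaf $h$ at $b$, and set the other leaves at $b$ aside. What remains of
$S$ is a closed bush with $v=u$ and $n=M$, in which the roots other than $b$
are among $w_1,\dotsc,w_{j_1}$. We take $h\gg v>0$, and restore the leaves at
$b$ by Lemma~\ref{l:grow} with $s=b$. The new labels $h-jb$ have nonzero
second coordinates, so that $v$ remains firm. Hence, the roots of all light
branches are ports. So is $u$, with the firm neighbour $b$. Every component
of $T-S$ is heavy and is attached to one of these vertices.

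\smallskip
\emph{Case 2: some branch $Q$ is a rooted caterpillar of height at least $2$,
and at most one of the other branches is light.}
Choose such a branch $Q$ of the largest height. If another branch is light,
let $Q'$ consist of its root and the leaf children of this root. If not, let
$Q'$ be another branch which is a rooted caterpillar. In the latter situation
$Q'$ is heavy and satisfies the same assumptions as $Q$, so that its height
does not exceed that of $Q$.

Let $S$ consist of $Q$, $Q'$, $u$, and the leaves adjacent to $u$. This is a
caterpillar, and we number its spine $v_1,\dotsc,v_r$ starting in $Q$. Then
$u=v_i$ with $3\le i<r$, and $i=3$ implies $r\le5$. Every component of $T-S$
is heavy. It is attached to $u$ or, in the former situation, where $r=i+1$,
possibly to $v_r$. It remains to apply Lemma~\ref{l:cat}.

\smallskip
\emph{Case 3: neither of the above holds.}
If at most one branch were light, then some branch would be a heavy rooted
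caterpillar, and we would be in Case~2. As we are not in Case~1 either, there
are exactly two light branches, and the root of each has exactly one leaf
child. Let $R$ be a heavy branch, chosen to be a rooted caterpillar if
possible.

Suppose first that $R$ is a rooted caterpillar, or that its root has exactly
one light child. In the former situation let $C:=R$. Otherwise, let $C$
consist of the root of $R$, its leaf children, its light child, and the leaf
children of this child. Either way, $C$ is a rooted caterpillar of height at
least $2$. Let $S$ consist of $C$, $u$, the leaves adjacent to $u$, and the
roots of the two light branches with their leaf children. All components of
$T-S$ are heavy.

Consider the closed bush with $v=u$ and $n=M$, in which $w_1$ and $b$ are the
roots of the light branches, $c$ and $h$ are their leaf children,
$w_2,\dotsc,w_{K-1}$ are the leaves adjacent to $u$, the root of $C$ is
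$w_K$, and $p_1,\dotsc,p_{M-1}$ are the children of $w_K$ in $C$, the
non-leaf child being $s:=p_{M-1}$. Thus, $K,M\ge2$ and
$j_1=\dotsb=j_{M-1}=K$. Let $v=1$ and $h=\sqrt2$. Then
  $$ s=1+(M-1)(K-\sqrt2)>\max\{h,|w_K|\},\qquad 0<b<c<s, $$
so that Lemma~\ref{l:grow} applies with this $s$ and $t=w_K$. We use it to
label the rest of $C$. The label $w_1$ is firm in the closed bush: indeed,
$-lw_1=(l,-l)$, while any label with second coordinate $-l<0$ has first
coordinate larger than $l$. Since $\Z s+\Z t=\Z v+\Z h$, both $v$ and $w_1$
remain firm. Consequently, $u$, $b$, $w_1$, and all non-leaf vertices of $C$
are ports, as needed.

Suppose finally that $R$ is not a rooted caterpillar, and that the number of
light children of its root is not $1$. Then $R$ is the only heavy branch, and
both light branches are rooted caterpillars. They have height $1$, as we are
not in Case~2. Hence, $T-R$ is a closed bush with $v=u$ and $M=n=1$. In this
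closed bush $v$ and $w_1$ are independent, and $-v$ is not a label. We apply
Lemma~\ref{l:step}\,(b) with $a=v$ and $g=w_1$, and let $S$ consist of $T-R$
and the resulting subtree $P$.
\end{proof}

\section{Forests}\label{s:forests}

Disjoint unions of integral sum trees were studied by Xu~\cite{X}. With the
lemmas of Section~\ref{s:graft} at hand, arbitrary forests can be treated
directly.
\begin{theorem}\label{t:forest}
Every finite forest is an integral sum graph.
\end{theorem}

\begin{proof}
By Theorem~\ref{t:main}, we can assume that the forest has at least two
components. As explained in the introduction, it suffices to find a
labelling.

We first label one or two of the components. An isolated vertex can be given
any nonzero label, and a component which is not a star has a labelling by
Lemmas~\ref{l:graft} and~\ref{l:seed}. If there are no components of these
two kinds, then we take two stars, with $k$ and $m$ edges, and label them by
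  $$ (-i,1)\quad(0\le i\le k)\qquad\text{and}\qquad
     (1,-j)\quad(0\le j\le m), $$
where the coordinates refer to any two independent reals. A sum of two labels
from the same list has a coordinate equal to $2$, and is not a label. The sum
$(-i,1)+(1,-j)$ is a label if and only if exactly one of $i$ and $j$
vanishes. Thus, we indeed get two stars, with the centres $(1,0)$ and
$(0,1)$.

The remaining components are added one at a time. An isolated vertex receives
a label outside the span of the existing ones. Any other component is rooted
at a neighbour $v$ of a leaf. The vertex $v$, its leaf children, its light
children, and the leaf children of the latter form the tree of a bush. Giving
the light children the largest indices, we have $n=0$ or $j_1=K$. We label
this tree by Lemma~\ref{l:adjoin}, with any existing label as the head. What
is left of the component consists of heavy trees attached to ports, and
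Lemma~\ref{l:graft} completes the proof.
\end{proof}

\begin{thebibliography}{9}

\bibitem{C96} Z.~Chen, Harary's conjectures on integral sum graphs,
  \emph{Discrete Math.} \textbf{160} (1996), 241--244.

\bibitem{C98} Z.~Chen, Integral sum graphs from identification,
  \emph{Discrete Math.} \textbf{181} (1998), 77--90.

\bibitem{E} M.~N.~Ellingham, Sum graphs from trees,
  \emph{Ars Combin.} \textbf{35} (1993), 335--349.

\bibitem{G} J.~A.~Gallian, A dynamic survey of graph labeling,
  \emph{Electron. J. Combin.}, Dynamic Survey DS6.

\bibitem{H} F.~Harary, Sum graphs over all the integers,
  \emph{Discrete Math.} \textbf{124} (1994), 99--105.

\bibitem{LKC} S.-C.~Liaw, D.~Kuo, and G.~J.~Chang, Integral sum numbers of
  graphs, \emph{Ars Combin.} \textbf{54} (2000), 259--268.

\bibitem{P} A.~V.~Pyatkin, Subdivided trees are integral sum graphs,
  \emph{Discrete Math.} \textbf{308} (2008), 1749--1750.

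\bibitem{WML} J.~Wu, J.~Mao, and D.~Le, New types of integral sum graphs,
  \emph{Discrete Math.} \textbf{260} (2003), 163--176.

\bibitem{X} B.~Xu, On integral sum graphs,
  \emph{Discrete Math.} \textbf{194} (1999), 285--294.

\end{thebibliography}

\end{document}
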